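\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{H\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PV}{\mathbb P(V)}
\newcommand{\EQ}{\mathbb E_{\mathbb Q^x}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[A comparison proof for matrix branching random walks]
{A comparison proof of the logarithmic correction for branching random walks on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching random walk $(G_u)$ on $\mathrm{GL}(d,\R)$ in the boundary case with parameter $\alpha>0$. Grama, Mentemeier and Xiao proved that, on survival, the maximum of $\log\|G_uv\|$ over the particles of generation $n$ with direction in a given set is equivalent in probability to $-\frac{3}{2\alpha}\log n$. We give a short proof which uses no conditioned random walk, local limit theorem or duality. The tail of the maximum solves a monotone recursion, and a single Taylor expansion produces an explicit supersolution and an explicit subsolution. The same argument treats the minimal position, under weaker assumptions than were previously needed.
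\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^d$, with $d\geq1$, and let $\G=\mathrm{GL}(V)$. A branching random walk on $\G$ is a Galton--Watson tree whose nodes carry random matrices. Each particle reproduces independently of the others and gives a matrix $g_u$ to each of its children $u$, with arbitrary dependence between siblings. Write $G_u$ for the left product of the matrices along the ancestral line of $u$. For a unit vector $v$ with direction $x=\R v$ and a set $A$ of directions, let $M_n^x(A)$ be the largest value of $\log\|G_uv\|$ among the particles of generation $n$ for which $\R G_uv\in A$.

The purpose of this paper is to give a short proof of the main theorem of Grama, Mentemeier and Xiao \cite[Theorem 2.3]{GMX}. It states that in the boundary case with parameter $\alpha>0$, conditionally on survival,
\begin{equation}\label{intro}
\lim_{n\to\infty}\frac{M_n^x(A)}{\log n}=-\frac{3}{2\alpha}\qquad\text{in probability.}
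\end{equation}
The precise formulation, which includes the minimal position, is Theorem \ref{main} below.

The factor $3/2$ was found by Bramson \cite{Br} for branching Brownian motion. For branching random walks on the line it is due to Hu and Shi \cite{HS} and Addario-Berry and Reed \cite{AR}, and shorter proofs were given by A\"id\'ekon and Shi \cite{AS} and Mallein \cite{Ma}. These proofs rest on the fact that a centred walk makes an excursion of length $n$ with probability of order $n^{-3/2}$. For products of random matrices this is the hard step. In \cite[Sections 5--7]{GMX} it is obtained from a dual Markov chain, conditioned integral limit theorems, and ordinary and conditioned local limit theorems with explicit remainders. A second moment computation over pairs of paths then yields \eqref{intro}. Grama, Quint and Xiao \cite{GQX} have since proved conditioned local limit theorems without a density, through a delicate study of the reversed walk. We know of no earlier proof of \eqref{intro} that avoids such a theory.

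We work instead with the recursion satisfied by the law of the maximum, a point of view which goes back to McKean \cite{McK}; see Bramson and Zeitouni \cite{BZ} for discrete time. We compare its solution with functions built from
\[
e^{-z}\,z^{1+\ee}\Big(1-\frac{\ee z^2}{t}\Big)_+^{k},\qquad k\approx\frac1{2\ee},
\]
where $t$ is proportional to $n$ and $z$ is the height above the level $-b\log t$. We get a supersolution for $b<3/2$ and $\ee<0$, and a subsolution for $b>3/2$ and $\ee>0$. Both facts come from one expansion, which involves only one generation (Proposition \ref{step}). The subsolution inequality is strict enough to absorb the nonlinear part of the recursion, and this replaces the computation over pairs of paths.

Several ideas are borrowed. Comparison in a logarithmically shifted frame is the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR1,HNRR2} for the Fisher--KPP equation; see \cite{Gr,BFRZ} for nonlocal and lattice equations. Their barriers come from solutions of a linear Dirichlet problem, and in a periodic medium the estimates for these solutions are most of the work. Passing from self-similar barriers to a discrete recursion by Taylor's formula is the technique of Armstrong and Zeitouni \cite{AZ}. The powers $z^{1+\ee}$ are Lyapunov functions in the manner of Lamperti \cite{La}, and powers of $1-\ee z^2/t$ are classical parabolic barriers. Our contribution is to combine them into explicit barriers, so that no Dirichlet problem or killed walk has to be studied.

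No result of \cite{GMX} is used. Apart from textbook facts, such as the Riesz--Schauder theory of compact operators, we quote only the Krein--Rutman and Kesten--Stigum theorems.

\section{The setup and main results}

\subsection{Notation and assumptions}

The space $V$ carries the Euclidean norm, and $\PV$ is its projective space. For $g\in\G$ and $x=\R v\in\PV$, put
\[
g\cdot x=\R gv,\qquad \sigma(g,x)=\log\frac{\|gv\|}{\|v\|}.
\]
For a node $u$ of generation $|u|$, put $X_u^x=G_u\cdot x$ and $S_u^x=\sigma(G_u,x)$. Let $Z_n$ be the size of generation $n$, let $N=Z_1$, and let $\mathscr S=\{Z_n>0\text{ for all }n\}$. For a Borel set $A\subseteq\PV$, define
\[
M_n^x(A)=\sup\{S_u^x:|u|=n,\ X_u^x\in A\},\qquad
m_n^x(A)=\inf\{S_u^x:|u|=n,\ X_u^x\in A\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

\begin{condition}\label{H1}
We have $\E N>1$ and $\E N^{1+\delta}<\infty$ for some $\delta>0$.
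\end{condition}

Let $\mu=(\E N)^{-1}\E\sum_{|u|=1}\delta_{g_u}$. By induction on $n$, for Borel $\varphi\geq0$ on $\G$,
\begin{equation}\label{mean}
\E\sum_{|u|=n}\varphi(G_u)=(\E N)^n\int\varphi\,d\mu^{*n}.
\end{equation}

\begin{condition}\label{H2}
The measure $\mu$ has a density $\dot\mu$ with respect to the Haar measure $dg$, and $\int\max\{\|g\|,\|g^{-1}\|\}^{\eta}\mu(dg)<\infty$ for some $\eta>0$.
\end{condition}

\begin{condition}\label{H3}
For each $x\in\PV$ and each non-empty open $O\subseteq\PV$, some $n\geq0$ satisfies $\mu^{*n}\{g:g\cdot x\in O\}>0$.
\end{condition}

Let $\ell_s(g)=\sup_xe^{s\sigma(g,x)}$, which is $\|g\|^s$ for $s\geq0$ and $\|g^{-1}\|^{-s}$ for $s\leq0$. The set $I=\{s\in\R:\int\ell_s\,d\mu<\infty\}$ is an interval containing $0$. For $s\in I$, consider the operator
\[
P_s\varphi(x)=\int e^{s\sigma(g,x)}\varphi(g\cdot x)\,\mu(dg)
\]
on the space $\mathscr B$ of continuous functions on $\PV$ with the supremum norm. Let $\kappa(s)$ be its spectral radius and let $\mathfrak m(s)=\kappa(s)\E N$. Lemma \ref{gap} shows that $\kappa(s)$ is the dominant eigenvalue of $P_s$ and that $P_0$ has a unique invariant probability measure $\nu$. Our last condition defines the boundary case.

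\begin{condition}\label{H4}
There is $\alpha\neq0$ in the interior of $I$ with $\mathfrak m(\alpha)=1$ and $\mathfrak m'(\alpha)=0$.
\end{condition}

The positive constants $c,C$ and those implicit in $O(\cdot)$ may change from line to line. They never depend on the variables $n,x,y,t,z$.

\subsection{Results for the extremal positions}

To treat both signs of $\alpha$ together, set
\[
R_n^x(A)=\sup\{\alpha S_u^x:|u|=n,\ X_u^x\in A\}.
\]
This equals $\alpha M_n^x(A)$ if $\alpha>0$, and $\alpha m_n^x(A)$ if $\alpha<0$.

\begin{theorem}\label{main}
Assume \ref{H1}--\ref{H4}. Let $x\in\PV$ and let $A\subseteq\PV$ be a Borel set with $\nu(A)>0$. Then, under $\PP(\cdot\mid\mathscr S)$,
\[
\lim_{n\to\infty}\frac{R_n^x(A)}{\log n}=-\frac32\quad\text{in probability},
\qquad
\liminf_{n\to\infty}\frac{R_n^x(A)}{\log n}\geq-\frac32\quad\text{almost surely.}
\]
In particular, $M_n^x(A)/\log n\to-\frac3{2\alpha}$ in probability if $\alpha>0$, and $m_n^x(A)/\log n\to\frac3{2|\alpha|}$ in probability if $\alpha<0$.
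\end{theorem}

Conditions \ref{H1} and \ref{H3} are A1 and A3 of \cite{GMX}, and \ref{H2} follows from A2 there. The interval $I_\mu$ of that paper is contained in $I$, so either of its boundary conditions A4 and A5 implies \ref{H4}. Thus Theorem \ref{main} contains \cite[Theorems 2.3 and 2.4]{GMX}. It does not need the second moment assumptions in A4 and A5, boundedness or continuity of $\dot\mu$, the positivity assumption in A2, or $\nu(\partial A)=0$.

The law of large numbers \cite[Theorem 2.1]{GMX} also follows, without its $L\log L$ assumptions. Write $\mathfrak M=\log\mathfrak m$.

\begin{corollary}\label{lln}
Assume \ref{H1}--\ref{H3}, and suppose that $s^*\mathfrak M'(s^*)=\mathfrak M(s^*)$ for some $s^*$ in the interior of $I$. Let $x$ and $A$ be as above. Then, almost surely on $\mathscr S$, we have $M_n^x(A)/n\to\mathfrak M'(s^*)$ if $s^*>0$, and $m_n^x(A)/n\to\mathfrak M'(s^*)$ if $s^*<0$.
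\end{corollary}

We do not discuss the variants for coefficients, operator norms and spectral radii in \cite[Theorem 2.5]{GMX}.

\section{Preliminaries}

\subsection{Spectral gap of the transfer operator}

The following lemma is standard; see \cite{GL} and \cite[Section 3]{GMX}. We prove it for completeness. The use of rotations in the first step is as in \cite{GMX}.

\begin{lemma}\label{gap}
Assume \ref{H2} and \ref{H3}, and let $s\in I$. Then $P_s$ maps bounded Borel functions into $\mathscr B$, we have $\kappa(s)>0$, and $P_sr_s=\kappa(s)r_s$ for some strictly positive $r_s\in\mathscr B$. The Markov operator $Q_s\varphi=P_s(r_s\varphi)/(\kappa(s)r_s)$ has a unique invariant probability measure $\pi_s$, and
\begin{equation}\label{mix}
\|Q_s^n\varphi-\pi_s(\varphi)\|_\infty\leq Ce^{-cn}\|\varphi\|_\infty,\qquad\varphi\in\mathscr B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\ell_s\dot\mu\in L^1(dg)$. For a rotation $o$ we have $\sigma(g,o\cdot x)=\sigma(go,x)$ and $\ell_s(go)=\ell_s(g)$. Hence, for Borel $\varphi$ with $|\varphi|\leq1$,
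\[
|P_s\varphi(o\cdot x)-P_s\varphi(x)|\leq\int|\psi(go^{-1})-\psi(g)|\,dg.
\]
The right side tends to $0$ as $o\to\mathrm{Id}$, by continuity of translations in $L^1$. Nearby directions differ by a small rotation, so these functions $P_s\varphi$ are equicontinuous. In particular $P_s$ is compact on $\mathscr B$.

We have $\kappa(s)\geq\min P_s1>0$. The Krein--Rutman theorem \cite{KR} states that a compact positive operator on $\mathscr B$ with positive spectral radius has a non-zero, non-negative eigenfunction for that radius. Call it $r_s$. Condition \ref{H3} with $O=\{r_s>0\}$ shows that for each $x$ there is $n$ with $\kappa(s)^nr_s(x)=P_s^nr_s(x)>0$.

Suppose that $Q_s\varphi=\zeta\varphi$, where $\varphi$ is complex and continuous, $|\zeta|=1$ and $\max|\varphi|=|\varphi(x_0)|=1$. Then $Q_s^n|\varphi|(x_0)=1$ for all $n$, so the open set $\{|\varphi|<1\}$ is empty by \ref{H3}. The equality case of the triangle inequality now gives $\varphi=\zeta\varphi(x)$ almost everywhere for $Q_s(x,\cdot)$. Thus $\varphi^j=\zeta^{-j}Q_s(\varphi^j)$ for all $j\geq1$, and the powers $\varphi^j$ are equicontinuous. For $x'$ near $x$, all the powers of $\varphi(x')/\varphi(x)$ are therefore close to $1$, which forces $\varphi(x')=\varphi(x)$. As $\PV$ is connected, $\varphi$ is constant and $\zeta=1$.

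There is no Jordan block at $1$, because $\|Q_s^n\|=1$. Since $Q_s$ is compact, the rest of its spectrum lies in a disc of radius less than $1$. This gives \eqref{mix}, and with it the uniqueness of $\pi_s$.
\end{proof}

For $s=0$ we have $Q_0=P_0$ and $\pi_0=\nu$. From now until the end of Section \ref{sec-proof}, we assume \ref{H1}--\ref{H4}, fix $A$ with $\nu(A)>0$, and write
\[
F_n(x,y)=\PP\big(R_n^x(A)\geq y\big).
\]
The assumption on $A$ is used only in the next lemma.

\begin{lemma}\label{start}
There exist $n_0\geq1$ and $y_0\geq0$ such that $\inf_xF_{n_0}(x,-y_0)>0$.
\end{lemma}

\begin{proof}
Since $P_0\one_A\in\mathscr B$, \eqref{mix} gives $n_0$ with $P_0^{n_0}\one_A\geq\nu(A)/2$ everywhere. Choose $y_0$ such that $\mu^{*n_0}\{g:\sup_x|\alpha\sigma(g,x)|>y_0\}\leq\nu(A)/4$. By \eqref{mean}, for all $x$,
\[
\E\big[Z_{n_0};\,R_{n_0}^x(A)\geq-y_0\big]\geq\E\sum_{|u|=n_0}\one_{\{X_u^x\in A,\ \alpha S_u^x\geq-y_0\}}\geq\nu(A)/4.
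\]
As $Z_{n_0}$ is integrable, the events on the left cannot have arbitrarily small probability.
\end{proof}

\subsection{A change of measure and two correctors}

Let $r=r_\alpha$, $Q=Q_\alpha$ and $\pi=\pi_\alpha$. Since $\mathfrak m(\alpha)=1$, the formula
\[
\mathbb Q^x(dg)=(\E N)\,e^{\alpha\sigma(g,x)}\frac{r(g\cdot x)}{r(x)}\,\mu(dg)
\]
defines a probability measure on $\G$. Under it we write $X=g\cdot x$ and $Y=\alpha\sigma(g,x)$, so that $X$ has law $Q(x,\cdot)$. Fix $h>0$ with $\alpha(1\pm h)\in I$. Then
\begin{equation}\label{dom}
e^{Y+h|Y|}\leq\ell_{\alpha(1+h)}(g)+\ell_{\alpha(1-h)}(g),
\end{equation}
and the right side is $\mu$-integrable.

We remove the dependence on the direction by a bounded shift in space, which is Gordin's martingale approximation \cite{Go}, and a similar shift in time.

\begin{lemma}\label{corr}
There are $\theta,\chi\in\mathscr B$, with $\chi\geq0$, and a constant $\bar D>0$ such that
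\[
\xi=Y+\theta(X)-\theta(x),\qquad\tau=\bar D+\chi(x)-\chi(X)
\]
satisfy $\sup_x\EQ e^{h|\xi|}<\infty$ and, for all $x$,
\begin{equation}\label{moments}
\EQ\xi=0,\qquad\EQ\xi^2=\EQ\tau=:D(x)\geq c.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\mathscr B$, the series $\widehat\varphi=\sum_{n\geq0}(Q^n\varphi-\pi(\varphi))$ converges in $\mathscr B$ and solves $\widehat\varphi-Q\widehat\varphi=\varphi-\pi(\varphi)$. Take $\varphi(x)=\EQ Y$, which is continuous by \eqref{dom}, and set $\theta=\widehat\varphi$. Then $\EQ\xi=\pi(\varphi)$ for all $x$, and \eqref{dom} gives the exponential moment. As $s\to0$, uniformly in $x$,
\[
\frac{(\E N)\,P_{\alpha(1+s)}(re^{s\theta})(x)}{r(x)e^{s\theta(x)}}=\EQ e^{s\xi}=1+s\pi(\varphi)+O(s^2).
\]
If a positive operator multiplies a strictly positive function of $\mathscr B$ by a factor lying between two constants, iteration shows that its spectral radius lies between them. Hence $\mathfrak m(\alpha+\alpha s)=1+s\pi(\varphi)+O(s^2)$, and $\pi(\varphi)=0$ by \ref{H4}.

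The function $D(x)=\EQ\xi^2$ is continuous by \eqref{dom}. Replacing $g$ by $e^sg$ adds $\alpha s$ to $\xi$, so the set $\{g:\xi=0\}$ meets each ray in one point and has Haar measure zero. Thus $D>0$ on the compact space $\PV$. Finally take $\bar D=\pi(D)$ and $\chi=\widehat D-\min\widehat D$.
\end{proof}

\subsection{The recursion in a moving frame}

For a Borel function $\phi\geq0$ on $\PV\times\R$, let
\[
\Sigma\phi(x,y)=\sum_{|u|=1}\phi(X_u^x,y-\alpha S_u^x),\qquad L\phi=\E\,\Sigma\phi,
\]
and, if $\phi\leq1$, let
\[
T\phi(x,y)=1-\E\prod_{|u|=1}\big(1-\phi(X_u^x,y-\alpha S_u^x)\big).
\]
Conditioning on the first generation gives $F_{n+1}=TF_n$. The maps $L$ and $T$ are monotone and commute with translations in $y$. If numbers $a_i\in[0,1]$ have sum $s$, and $1<q\leq2$, then $s-s^q\leq1-e^{-s}\leq1-\prod(1-a_i)\leq s$. Therefore
\begin{equation}\label{lin}
L\phi-\E\big[(\Sigma\phi)^q\big]\leq T\phi\leq L\phi.
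\end{equation}

Given parameters $b>0$ and $t_*\geq1$, introduce the coordinates
\[
t_n(x)=t_*+\bar Dn+\chi(x),\qquad z_n(x,y)=y-\theta(x)+b\log t_n(x).
\]
Note that $z_n(x,y)=y+b\log n+O(1)$ for $n\geq1$. Put $H=re^{-\theta}$, which is bounded above and away from zero. With a Borel function $f\geq0$ on $[1,\infty)\times\R$ we associate the sequence
\begin{equation}\label{lift}
f_n(x,y)=H(x)e^{-z}f(t,z)=r(x)e^{-y}t^{-b}f(t,z),\qquad(t,z)=(t_n(x),z_n(x,y)).
\end{equation}
Now let $(t,z)=(t_{n+1}(x),z_{n+1}(x,y))$. The coordinates of $(X,y-Y)$ at time $n$ are
\begin{equation}\label{primes}
t'=t-\tau,\qquad z'=z-\xi+b\log(t'/t).
\end{equation}
By the definition of $\mathbb Q^x$, we have $Lf_n(x,y)=r(x)e^{-y}\EQ[(t')^{-b}f(t',z')]$. In other words,
\begin{equation}\label{conj}
Lf_n(x,y)=H(x)e^{-z}\mathcal A_xf(t,z),\quad\text{where}\quad
\mathcal A_xf(t,z)=\EQ\big[(t/t')^bf(t',z')\big].
\end{equation}
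To compare $Lf_n$ with $f_{n+1}$, it is thus enough to compare $\mathcal A_xf$ with $f$.

\section{A one-step inequality}\label{sec-step}

Fix $b>0$ with $b\neq3/2$. Let $\ee$ have the sign of $b-3/2$, with $0<|\ee|\leq1/10$, and put
\[
p=1+\ee,\qquad k=p+\frac32+\frac1{2\ee}.
\]
Then $k>p$ if $\ee>0$, and $k<0$ if $\ee<0$. Since $\ee k(2p+1)\to3/2$ as $\ee\to0$, we can fix $\ee$ so that the three numbers
\[
c_1=\frac{p(p-1)}2,\qquad c_2=b-\ee k(2p+1),\qquad c_3=2\ee k(k-1)
\]
are non-zero and have the sign of $\ee$. This is the only place where the value $3/2$ enters. For $t\geq1$ and $z\in\R$, define
\[
w(t,z)=\bar z^{\,p}\Big(1-\frac{\ee\bar z^2}t\Big)_+^k,\qquad\bar z=\max\{z,1\}.
\]
This choice is suggested by the solution $t^{-3/2}ze^{-z^2/(2t)}$ of the heat equation, since $w(t,z)\to ze^{-z^2/(2t)}$ as $\ee\to0$ for $z\geq1$. At points where $z\geq1$ and $w(t,z)>0$, we set
\[
B=1-\frac{\ee z^2}t,\qquad\omega=\frac1B-1,\qquad\lambda=\Big(\frac1{z^2}+\frac{1+\omega^2}t\Big)^{1/2}.
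\]

\begin{proposition}\label{step}
There are $c_0,\lambda_0\in(0,1)$ such that, for all $x$ and at all such points $(t,z)$ with $\lambda\leq\lambda_0$,
\[
\mathcal A_xw\leq w\quad\text{if }b<\tfrac32,\qquad\qquad
\mathcal A_xw\geq(1+c_0\lambda^2)\,w\quad\text{if }b>\tfrac32.
\]
\end{proposition}

\begin{proof}
The definition of $\omega$ gives
\begin{equation}\label{omega}
\frac\omega{z^2}=\frac{\ee(1+\omega)}t.
\end{equation}
In particular $\omega^2/z^2\leq(1+\omega^2)/t$, so that
\begin{equation}\label{small}
\frac{\max\{1,|\omega|\}}z\leq\lambda,\qquad\frac{\max\{1,|\omega|\}}t\leq\lambda^2.
\end{equation}
We take $\lambda$ small throughout. As $\tau$ is bounded, this ensures that $t'\geq t/2\geq1$. We have to estimate the mean of
\[
\rho=(t/t')^b\,w(t',z')/w(t,z).
\]

Consider first the event $\Omega=\{|\xi|\leq\lambda^{-1/6}\}$. Let $B'=1-\ee(z')^2/t'$. By \eqref{primes} and \eqref{small}, on $\Omega$,
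\begin{align*}
a_0&:=\frac t{t'}-1=\frac\tau t+O\Big(\frac1{t^2}\Big),\qquad\qquad
a_1:=\frac{z'}z-1=-\frac\xi z+O\Big(\frac1{tz}\Big),\\
a_2&:=\frac{B'}B-1=-\omega\big[(1+a_0)(1+a_1)^2-1\big]
=\frac{2\omega\xi}z-\frac{\omega\xi^2}{z^2}-\frac{\omega\tau}t+O(\lambda^{5/2}).
\end{align*}
Here $a_0=O(\lambda^2)$ and $a_1,a_2=O(\lambda^{5/6})$. Hence $z'\geq1$, $B'>0$ and $\rho=(1+a_0)^b(1+a_1)^p(1+a_2)^k$. Taylor's formula gives, on $\Omega$,
\begin{align*}
\rho&=1+ba_0+pa_1+ka_2+c_1a_1^2+pk\,a_1a_2+\tfrac12k(k-1)a_2^2+O(\lambda^{5/2})\\
&=1+(2k\omega-p)\frac\xi z+(b-k\omega)\frac\tau t
+\big[c_1-(2p+1)k\omega+2k(k-1)\omega^2\big]\frac{\xi^2}{z^2}+O(\lambda^{5/2}).
\end{align*}
The polynomial in $(\xi,\tau)$ on the last line has bounded coefficients, by \eqref{small}. In view of the exponential moment of $\xi$, its integral over $\Omega^c$ is $O(\lambda^3)$. Therefore \eqref{moments} yields
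\[
\EQ[\rho;\Omega]=1+D(x)J+O(\lambda^{5/2}),
\]
where, using \eqref{omega},
\[
J=\frac{c_1}{z^2}+\frac{b-k\omega+\ee k(1+\omega)\big[2(k-1)\omega-(2p+1)\big]}t
=\frac{c_1}{z^2}+\frac{c_2+c_3\omega^2}t.
\]
The term linear in $\omega$ has cancelled because $2\ee(k-1)=1+\ee(2p+1)$. Thus $D(x)J$ has the sign of $\ee$, and $|D(x)J|\geq c\lambda^2$.

If $\ee>0$, this proves the claim, since $\rho\geq0$ on $\Omega^c$. If $\ee<0$, then $\log w$ is a Lipschitz function of $(\log t,\log\bar z)$. Moreover $|\log(t'/t)|\leq C$ and $|\log(\bar z'/\bar z)|\leq\log(1+|z'-z|)$. It follows that $\rho\leq C(1+|\xi|)^C$. Hence $\EQ[\rho;\Omega^c]=O(\lambda^3)$, which proves the claim in this case too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Proof of the upper bound}

\begin{lemma}\label{upper}
Let $0<b<3/2$. For all $x\in\PV$, $n\geq1$ and $y\geq0$,
\[
\PP\big(R_n^x(A)\geq y-b\log n\big)\leq C(1+y)e^{-y}.
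\]
\end{lemma}

\begin{proof}
Take $w$ from Section \ref{sec-step}, let $t_*=4/\lambda_0^2$, and define $w_n$ by \eqref{lift}. Choose $z_*\geq2/\lambda_0$ with $z_*\geq\sup_xz_0(x,0)$. Since $\ee<0$, we have $-1<\omega<0$, so $\lambda\leq\lambda_0$ whenever $t\geq t_*$ and $z\geq z_*$.

For $z\leq z_*$ we have $e^{-z}w(t,z)\geq e^{-z_*}(1+z_*^2)^k$. So there is a constant $K$ such that $Kw_n(x,y)\geq1$ whenever $z_n(x,y)\leq z_*$. We show by induction that $F_n\leq Kw_n$. This holds for $n=0$, because $F_0(x,y)\leq\one_{\{y\leq0\}}$. Suppose that it holds for $n$. Where $z_{n+1}\leq z_*$, we have $F_{n+1}\leq1\leq Kw_{n+1}$. Elsewhere, \eqref{lin}, \eqref{conj} and Proposition \ref{step} give
\[
F_{n+1}\leq LF_n\leq KLw_n\leq Kw_{n+1}.
\]
The lemma follows, since $w(t,z)\leq\bar z$ and $z_n(x,y-b\log n)=y+O(1)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}\label{lower}
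Let $b>3/2$. There are $c_*,C_*>0$ such that, for all large $n$,
\[
\inf_{x\in\PV}\PP\big(R_n^x(A)\geq-b\log n-C_*\big)\geq c_*.
\]
\end{lemma}

\begin{proof}
Take $w$ from Section \ref{sec-step}, now with $\ee>0$. Choose $K\geq1$ with $(1+1/\ee)K^{-2/p}\leq\lambda_0^2$, put
\[
f=(w-K)_+,
\]
and define $f_n$ by \eqref{lift}. We show that, for $t_*$ large and $a>0$ small, $(af_n)$ is a subsolution of the recursion.

\emph{Step 1: the linear part.} Let $w(t,z)>K$. Then $z>1$, $0<B<1$ and $t>\ee z^2$. Also $(zB)^p\geq z^pB^k>K$. Hence
\[
\lambda^2\leq\frac1{z^2}+\frac1{tB^2}\leq\frac{1+1/\ee}{(zB)^2}\leq\lambda_0^2,
\]
and Proposition \ref{step} applies. Since $f\geq w-K$ everywhere and $(t/t')^b\leq1+C_0/t$ for a constant $C_0$, we get, at the point $(t,z)$,
\[
\mathcal A_xf\geq f+c_0\lambda^2w-C_0K/t.
\]
Let $\Lambda=2C_0/c_0$. We claim that $t\lambda^2w\geq\Lambda K$ if $t\geq t_*$ and $t_*$ is large. This is clear when $t\lambda^2\geq\Lambda$. Otherwise $t/z^2+1+\omega^2<\Lambda$, so $z^2>t/\Lambda$ and $B>(1+\sqrt\Lambda)^{-1}$. Then
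\[
t\lambda^2w\geq w\geq(t_*/\Lambda)^{p/2}(1+\sqrt\Lambda)^{-k},
\]
which proves the claim. Fix such a $t_*$. As $\lambda^2w\geq z^{-2}$, we obtain $\mathcal A_xf\geq f+c_0/(2z^2)$. By \eqref{conj}, wherever $f_{n+1}(x,y)>0$,
\begin{equation}\label{gain}
Lf_n(x,y)\geq f_{n+1}(x,y)+ce^{-z}z^{-2},\qquad z=z_{n+1}(x,y)>1.
\end{equation}

\emph{Step 2: the nonlinear part.} Choose $q\in(1,2]$ with $(q-1)/\delta+q/(1+h)\leq1$, and then $\beta\in(1/q,1)$. For $N\geq1$ and $s\geq0$, the choice of $q$ gives $N^{q-1}s^q\leq\max\{N^\delta,s^{1+h}\}$. Hence, by H\"older's inequality,
\[
\Big(\sum_{|u|=1}e^{\beta\alpha S_u^x}\Big)^q\leq N^{q-1}\sum_{|u|=1}e^{q\beta\alpha S_u^x}
\leq N^{1+\delta}+\sum_{|u|=1}\ell_{(1+h)\beta\alpha}(g_u).
\]
The right side does not depend on $x$, and it is integrable because $(1+h)\beta\alpha\in I$.

Since $f(t,z)\leq z^p\one_{\{z>1\}}$, we have $f_n\leq Ce^{-\beta z_n}\one_{\{z_n>1\}}$. In particular $af_n\leq1$ for small $a$. With $z=z_{n+1}(x,y)$ we have $z_n(X_u^x,y-\alpha S_u^x)=z-\alpha S_u^x+O(1)$. As $\beta q>1$, it follows that for $z>1$,
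\[
\E\big[(\Sigma f_n(x,y))^q\big]\leq Ce^{-\beta qz}\leq Ce^{-z}z^{-2}.
\]
Combining this with \eqref{lin} and \eqref{gain}, we find that for all small enough $a$ and all $n\geq0$,
\[
T(af_n)\geq af_{n+1}+(ca-Ca^q)e^{-z}z^{-2}\geq af_{n+1}
\]
wherever $f_{n+1}>0$. The inequality $T(af_n)\geq af_{n+1}$ is trivial elsewhere.

\emph{Step 3: comparison.} The function $f_0$ is bounded. It vanishes for $y$ larger than some constant $y_1$, because $f(t,z)=0$ for $z\geq\sqrt{t/\ee}$. By Lemma \ref{start}, after decreasing $a$, the inequality
\[
af_n(x,y)\leq F_{n+n_0}(x,y-y_0-y_1),\qquad x\in\PV,\ y\in\R,
\]
holds for $n=0$. By Step 2 and the monotonicity of $T$, it holds for all $n$. Choose $y$ such that $z_n(x,y)=2K$, so that $y=-b\log n+O(1)$. Since $f(t,2K)\to(2K)^p-K>0$ as $t\to\infty$, the left side is at least a positive constant for all large $n$, uniformly in $x$.
\end{proof}

It remains to raise this probability to one. We use the usual argument with independent subtrees, as in \cite{AS,GMX}.

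\begin{proof}[Proof of Theorem \ref{main}]
For a constant $C_1$, let
\[
E_j=\big\{Z_j\geq j^3\text{ and }|S_u^x|\leq C_1j\text{ for all }|u|=j\big\}.
\]
The Kesten--Stigum theorem (see \cite{LPP}) states that if $\E N>1$ and $\E[N\log_+N]<\infty$, then $Z_j/(\E N)^j$ converges to a positive limit almost surely on $\mathscr S$. Also, by \eqref{mean} and Markov's inequality,
\[
\PP\Big(\max_{|u|=j}|S_u^x|>C_1j\Big)\leq\Big(e^{-\eta C_1}\,\E N\int\max\{\|g\|,\|g^{-1}\|\}^\eta\mu(dg)\Big)^j,
\]
which is summable for $C_1$ large. With such a $C_1$, almost surely on $\mathscr S$, the event $E_j$ occurs for all large $j$.

Let $b>3/2$ and $j=\lfloor\sqrt{\log n}\rfloor$. Given the first $j$ generations, the subtrees rooted in generation $j$ are independent. Applying Lemma \ref{lower} to each of them at time $n-j$, we get, for large $n$,
\[
\PP\big(E_j\cap\{R_n^x(A)<-b\log n-C_*-|\alpha|C_1j\}\big)\leq(1-c_*)^{j^3}.
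\]
This is summable in $n$, and $j=o(\log n)$. By the Borel--Cantelli lemma, $\liminf_nR_n^x(A)/\log n\geq-b$ almost surely on $\mathscr S$. Letting $b\downarrow3/2$ proves the almost sure assertion, and hence the lower bound in probability.

For $0<b'<b<3/2$, Lemma \ref{upper} with $y=(b-b')\log n$ shows that $\PP(R_n^x(A)\geq-b'\log n)\to0$. As $\PP(\mathscr S)>0$, this gives the upper bound in probability.
\end{proof}

\section{Proof of Corollary \ref{lln}}

Let $\gamma=\mathfrak M'(s^*)$. As in \cite{GMX}, multiply every $g_u$ by $e^{-\gamma}$. This preserves \ref{H1}--\ref{H3}, the interval $I$, the measure $\nu$ and the directions $X_u^x$. It replaces $S_u^x$ by $S_u^x-\gamma|u|$ and $\mathfrak M(s)$ by $\mathfrak M(s)-\gamma s$. The new process therefore satisfies \ref{H4} with $\alpha=s^*$. For this process, Theorem \ref{main} gives $\liminf_nR_n^x(A)/n\geq0$ almost surely on $\mathscr S$. Lemma \ref{upper} with $b=1$ and $y=\sqrt n$, together with the Borel--Cantelli lemma, gives $\limsup_nR_n^x(A)/n\leq0$ almost surely. Adding back the drift $\gamma$ completes the proof. \qed

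\end{document}
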